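# Minimax rates for sparse functional autoregression without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rates of estimation and prediction in the sparse vector functional autoregression of Guo and Qiao, when the covariance eigenvalues decay polynomially. A single group lasso attains the prediction rate without knowing the sparsity or the smoothness, and a truncation of it attains the estimation rate. No eigengap is needed. The rates remain valid for processes that mix arbitrarily slowly and whose sample covariances are inconsistent. The main tool is a restricted eigenvalue inequality for arbitrarily dependent data. It also shows that the ordinary lasso learns a sparse vector autoregression from order $s\log p$ observations without a stability condition.

## 1. Introduction

Let $H$ be a separable Hilbert space of curves. We observe $X_0,\dots,X_n\in H^p$ from

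$$X_{t+1,j}=\sum_{k=1}^pA_{jk}X_{tk}+\varepsilon_{t+1,j},\qquad j=1,\dots,p. \tag{1}$$

Each row $A_j=(A_{j1},\dots,A_{jp})$ has at most $s$ nonzero operators, and $p$ may far exceed $n$. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $|B|_1=\sum_k\|B_k\|_2$ for a row $B$.

### Previous results

Guo and Qiao [1] built the theory of this model on a *functional stability measure* $\mathcal M$. It is the least number such that $2\pi$ times the spectral density of every series $\langle v,X_t\rangle$ is at most $\mathcal M$ times its variance. Restricting $v$ to single coordinates gives $\mathcal M_1$. Under an eigengap condition with exponent $\alpha>1$ and smoothness $\beta>\alpha/2+1$, their optimally tuned estimator satisfies

$$\max_j|\hat A_j-A_j|_1=O_P\Big(\mathcal M_1\,s^2\,\{\log(pn)/n\}^{\frac{2\beta-\alpha-2}{4(\alpha+\beta+1)}}\Big). \tag{2}$$

They left sharp rates and adaptation to smoothness open. Later work treats non-Gaussian processes and noisy curves [2, 3, 4], again through covariance concentration under a dependence measure. To my knowledge, the minimax rate for (1) has remained unknown.

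Optimal rates are known in neighbouring problems:

- Mas and Roche [5] obtain minimax prediction rates for one functional series with $\|A\|<1$.
- For independent data, see [6] for one predictor, [7, 8] for many predictors and a scalar response, and [9, 10] for operator learning.

For scalar series, lasso guarantees depend on spectral, mixing or stability constants [11, 12, 13]. The survey [14] points out this defect. Least squares and exhaustive subset search can be analysed without mixing [15, 16].

### New results

Put

$$\psi_{\rm est}=n^{-\frac{\beta}{2\beta+\alpha+1}}+n^{-\frac{2\beta-1}{4\beta+2}}+\Big(\frac{\log p}{n}\Big)^{\frac{\beta}{2\beta+\alpha}},$$

$$\psi_{\rm pred}=n^{-\frac{2\beta+\alpha}{2\beta+\alpha+1}}+n^{-\frac{2\beta+\alpha-1}{2\beta+1}}+\frac{\log p}{n}.$$

1. The minimax rates for a row are $s\psi_{\rm est}$ for estimation and $s\psi_{\rm pred}$ for prediction (Theorems 1 and 2). For $\alpha=2$, $\beta=3$ and polynomial $p$, bound (2) is about $\mathcal M_1s^2n^{-1/12}$, while the true rate is $sn^{-1/3}$.
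2. A convex program attains the prediction rate adaptively.
3. Neither eigengaps nor a bounded stability measure are necessary. This holds for the scalar lasso as well (Theorem 3).

## 2. Setting and theorems

Let $(X_t)$ be a stationary centred Gaussian solution of (1). The $\varepsilon_t$ are i.i.d., and $\varepsilon_{t+1}$ is independent of $\mathcal F_t=\sigma(X_u:u\le t)$. Let $\Sigma$ and $\Sigma_k$ be the covariances of $X_t$ and $X_{tk}$, and let $D=\operatorname{diag}(\Sigma_1,\dots,\Sigma_p)$. Let $(\phi_{ki})_{i\ge1}$ be an orthonormal eigenbasis of $\Sigma_k$, with nonincreasing eigenvalues $\lambda_{ki}$.

Sums over $t$ run from $0$ to $n-1$. Define

$$\hat\Sigma_k=\frac1n\sum_tX_{tk}\otimes X_{tk},\qquad \|B\|_n^2=\frac1n\sum_t\|BX_t\|^2,\qquad \|B\|_\Gamma=\|B\Gamma^{1/2}\|_2 .$$

The same notation applies to vectors, viewed as functionals, and to operators acting on one coordinate. The loss $\|\hat A_j-A_j\|_D^2$ sums the out-of-sample prediction errors of the entries of a row. Under (A3) below, it is equivalent to the excess prediction risk whenever $\Sigma\preceq CD$.

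### The class

Fix $\alpha>1$, $\beta>\alpha/2+1$ and $K\ge2$. For an integer $h\ge1$, the class $\mathcal P=\mathcal P(p,s,h)$ is defined by four conditions.

**(A1)** $K^{-1}i^{-\alpha}\le\lambda_{ki}\le Ki^{-\alpha}$.

**(A2)** Each row of $A$ has at most $s$ nonzero entries, and $|\langle\phi_{ji},A_{jk}\phi_{ki'}\rangle|\le K(i+i')^{-\beta-1/2}$.

**(A3)** Either (a) $\operatorname{Cov}(X_t\mid\mathcal F_{t-h})\succeq D/K$, or (b) $\Sigma\succeq D/K$ and $\mathcal M\le h$.

**(A4)** $X_{tk}=U_{tk}+V_{tk}$, where $U,V$ are jointly Gaussian and centred, and for all $v_t\in H$,

$$\operatorname{Var}\Big(\sum_t\langle v_t,U_{tk}\rangle\Big)\le K\sum_t\langle v_t,\Sigma_kv_t\rangle,\qquad \mathbb E\langle V_{tk},\phi_{ki}\rangle^2\le Ki^{-2\beta-1}.$$

Conditions (A2) and (A3b) are those of [1]. The alternative (A3a), with $h=1$, says only that the innovations are nondegenerate.

Condition (A4) holds automatically, after enlarging $K$, in either of two cases.

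- *If $\mathcal M_1$ is bounded*, take $V=0$ and use Parseval's identity.
- *If $s$ is bounded*, take $U_{tk}=\varepsilon_{tk}$ and $V_{tk}=A_kX_{t-1}$. Then $\operatorname{Cov}(\varepsilon_{tk})\preceq\Sigma_k$, and (A1)–(A2) bound the standard deviation of $\langle V_{tk},\phi_{ki}\rangle$ by $Cs\,i^{-\beta-1/2}$.

So for bounded $s$, conditions (A1), (A2) and (A3a) suffice, and they place no limit on the memory of the process.

**Example.** Let $P$ be the random-walk matrix of a 3-regular graph on $p$ vertices, with nontrivial eigenvalues in $[-0.95,0.95]$. Let $x_{t+1}=(1-1/p)Px_t+e_{t+1}$, with standard Gaussian noise. Every variance lies in $[1,12]$. The average of the coordinates is an AR(1) series with coefficient $1-1/p$ and variance at least $1/2$. Hence $\mathcal M_1\ge p/12$, and sample variances are inconsistent when $p\gg n$.

Use $x_{tk}$ as the first score of $X_{tk}$, and independent white noise of variance $i^{-\alpha}$ as the $i$-th score for $i\ge2$. This process lies in $\mathcal P(p,3,1)$ for a fixed $K$, although (2) says nothing about it.

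### The estimator

Let $L$ be the least power of two that is at least $\log(pn)$. Let $\hat\lambda_{ki}$ be the ordered eigenvalues of $\hat\Sigma_k$. Let $P_{kq}$ project onto its first $\lfloor q\rfloor$ eigenvectors, and put $Q_{kq}=I-P_{kq}$. Choose a constant $\mu$ and a power of two $\bar d\ge L$, the maximal number of components. Fix a row $j$.

The *output bands* are indexed by $l\in\{1,2,4,\dots,\bar d\}$:

$$R_l=P_{j,2l-1}-P_{j,l-1}\quad(l<\bar d),\qquad R_{\bar d}=Q_{j,\bar d-1}.$$

Let $L_l$ be the least power of two that is at least $\max(L/l,\sqrt L)$. The *input bands* are $\Pi_{kld}=P_{kd}$ for $d=L_l$, and $\Pi_{kld}=P_{kd}-P_{k,d/2}$ for $d=2L_l,4L_l,\dots,\bar d$. Put

$$\Omega_l(B)=\sum_{k,d}\sqrt{d/n}\,\|B_k\Pi_{kld}\|_n,\qquad \sigma_l=(l\hat\lambda_{jl})^{1/2}.$$

The estimator is

$$\hat A_j\in\operatorname*{argmin}_{B:\ B_k=B_kP_{k\bar d}}\ \frac1{2n}\sum_t\|X_{t+1,j}-BX_t\|^2+\mu\sum_l\sigma_l\,\Omega_l(R_lB). \tag{3}$$

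This is a finite-dimensional group lasso on the span of the data. Dyadic groups were used for additive models in [17], and output-dependent regularisation for operator learning in [9].

For estimation in $|\cdot|_1$ we truncate. Put $l_*=\min\{n^{1/(2\beta+1)},(n/L)^{1/(2\beta-1)}\}$, and for $l\le l_*$ let

$$q_l=\min\Big\{(nl^\alpha)^{\frac1{2\beta+\alpha+1}},\ (nl^{\alpha+1}/L)^{\frac1{2\beta+\alpha}}\Big\}.$$

Then $l\le q_l\le l_*$. For $l>l_*$ set $q_l=l_*$. Define

$$\tilde A_{jk}=\sum_{l\le l_*}R_l\hat A_{jk}P_{kq_l}.$$

### Results

Constants $c,C$ depend only on $\alpha,\beta,K$ and, once it is fixed, $\mu$. Put $m_*=L+\sqrt L\,n^{1/(2\beta+1)}$.

**Theorem 1 (upper bounds).** There is $\mu_0=\mu_0(\alpha,\beta,K)$ such that the following holds for every $\mu\ge\mu_0$. Let $x\ge1$ and $C_x=Cx^C$, and suppose

$$n\ge C_x\,h\,s\,m_*,\qquad 2sm_*\le\bar d\le n/(\mu_0h).$$

For every process in $\mathcal P$ there is an event $\mathcal E$ of probability at least $1-C/(pn)$ with this property. For each $j$, on $\mathcal E$ and outside a further event of probability at most $e^{-x}$,

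$$\|\hat A_j-A_j\|_n^2+\|\hat A_j-A_j\|_D^2\le C_x\,s\,\psi_{\rm pred}, \tag{4}$$

$$|\tilde A_j-A_j|_1\le C_x\,s\,\psi_{\rm est}. \tag{5}$$

If $V=0$ in (A4), both bounds hold on $\mathcal E$ for all $j$ simultaneously, with $x=1$.

There are two boundary cases. A factor $\log n$ must be inserted in (4) if $(\alpha-1)(2\beta+\alpha+1)=\alpha$, and in (5) if $2\beta(\alpha-1)=\alpha+1$.

The parameter $h$ affects the required sample size but not the rates. For bounded $h$ one can take $\bar d$ proportional to $n$. Then (3) uses none of $s,\alpha,\beta$, beyond the requirement that $\mu$ and $n/\bar d$ be large enough constants. When $V\neq0$, taking $x=2L$ controls all rows at a polylogarithmic price.

**Theorem 2 (lower bounds).** Let $p\ge4s^2$ and $n\ge Csm_*$. Every estimator $\check A_1$ satisfies

$$\sup_{\mathcal P}\mathbb P\big(\|\check A_1-A_1\|_D^2\ge cs\psi_{\rm pred}\big)\ge\tfrac12,\qquad \sup_{\mathcal P}\mathbb P\big(|\check A_1-A_1|_1\ge cs\psi_{\rm est}\big)\ge\tfrac12 .$$

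This holds already on the subclass with $h=1$, $V=0$, known eigenfunctions and $\lambda_{ki}=i^{-\alpha}$.

**Theorem 3 (scalar series).** Consider (1) with $H=\mathbb R$, $p\ge2$ and $s$-sparse rows, started in any way before time $0$. Suppose the Gaussian innovations have covariance $\succeq\kappa I$, and $\mathbb EX_{tk}^2\le1$ for $0\le t<n$. Put $L_0=3\log(2p/\kappa)$, and let $\hat A_j$ minimise

$$\frac1{2n}\sum_t(X_{t+1,j}-BX_t)^2+5\sqrt{L_0/n}\,\sum_k\hat\Sigma_k^{1/2}|B_k| .$$

There is an absolute constant $C$ such that, if $0<\delta<1$ and $n\ge CsL_0/(\kappa\delta)$, then for each $j$

$$\mathbb P\Big(\|\hat A_j-A_j\|_2^2\le\frac{CsL_0}{\delta\kappa^2n}\Big)\ge1-\delta-C/p .$$

Theorem 3 assumes no stationarity and no bound on the spectral radius, the spectral density or $\|\Sigma\|$.

**Limitations.** Condition (A1) is two-sided, whereas [1] bounds the gaps from below and the trace from above. The truncation defining $\tilde A$ uses $\alpha$ and $\beta$. If $s$ and $\mathcal M_1$ both diverge, (A4) is a real assumption.

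## 3. Restricted eigenvalues without mixing

In this section $H$ may be finite-dimensional. The next theorem turns a lower tail bound for each fixed direction into a uniform inequality. It assumes nothing else about the joint law of the data.

The proof builds on the small-ball method [18, 15], on Gaussian smoothing and the transfer principle in [19], and on Maurey's sampling argument. Related bounds for randomly perturbed adaptive designs appear in [20].

Let $\mathcal G$ be a finite set of labels, and let $L_0\ge\max\{1,\log(|\mathcal G|+1)\}$. Each label $g$ has a coordinate $k(g)$, a number $\eta_g>0$ and a size $d_g\in\{L_0,2L_0,4L_0,\dots\}$. For an operator $B$ acting on coordinate $k(g)$, put

$$\|B\|_g^2=\|B\|_n^2+\eta_g\|B\|_2^2,\qquad \gamma_g=\log\det(I+\hat\Sigma_{k(g)}/\eta_g).$$

**Theorem 4.** Let $X_0,\dots,X_{n-1}$ be any random elements of $H^p$, and let $\Gamma\succeq0$ be a deterministic bounded operator. Suppose that

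$$\mathbb P(\|v\|_n<\|v\|_\Gamma)\le e^{-N}\quad\text{for every }v\in H^p, \tag{6}$$

and that all $d_g\le N/24$. Outside an event of probability at most $16e^{-N/6}$, the following holds. If $\gamma_g\le d_g$ for all $g$, then every sum $B=\sum_gB_g$ of Hilbert–Schmidt operators, with $B_g$ acting on coordinate $k(g)$, satisfies

$$\|B\|_\Gamma^2\le4\|B\|_n^2+\frac{48}N\Big(\sum_g\sqrt{d_g}\,\|B_g\|_g\Big)^2. \tag{7}$$

*Proof.* Put $m=N/6\ge4$.

**Step 1: short lists.** Fix a list $g_1,\dots,g_r$, with repetitions allowed, such that $\sum_id_{g_i}\le m$. For $u\in H^r$, let $\iota u\in H^p$ be obtained by placing $u_i$ in coordinate $k(g_i)$ and summing. Call the list *bad* if $\sum_i\gamma_{g_i}\le m$ and some $u$ violates

$$\|\iota u\|_\Gamma^2\le4\Big(\|\iota u\|_n^2+\sum_i\eta_{g_i}\|u_i\|^2\Big). \tag{8}$$

We show that the list is bad with probability at most $16e^{4m-N}$. By continuity and monotone convergence, it suffices to prove this with the $u_i$ restricted to a fixed finite-dimensional subspace $H_0$.

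Let $\pi$ be the law of independent $z_i\sim N(0,(3m\eta_{g_i})^{-1}I_{H_0})$. Put $\mathcal B=\{z:\|\iota z\|_n<\|\iota z\|_\Gamma\}$. By (6) and Fubini, $\mathbb E\,\pi(\mathcal B)\le e^{-N}$.

Suppose the list is bad, and scale a violating $u$ so that $\|\iota u\|_\Gamma=2$. Then $\|\iota u\|_n<1$ and $\sum_i\eta_{g_i}\|u_i\|^2<1$. The determinant of a positive definite block matrix is at most the product of the determinants of its diagonal blocks. Gaussian integration therefore gives

$$\int e^{-3m\|\iota z\|_n^2/2}\,d\pi(z)\ge e^{-\sum_i\gamma_{g_i}/2}\ge e^{-m/2}.$$

Hence $\pi(\|\iota z\|_n\le1)\ge e^{-m/2}-e^{-3m/2}\ge\frac12e^{-m/2}$. By symmetry, the set

$$\mathcal C=\{z:\|\iota z\|_n\le1,\ \langle\iota z,\Gamma\iota u\rangle\ge0\}$$

has measure at least $\frac14e^{-m/2}$.

For $z\in\mathcal C$ we have $\|\iota(u+z)\|_n<2\le\|\iota(u+z)\|_\Gamma$, so $u+\mathcal C\subset\mathcal B$. The density of the shift of $\pi$ by $u$, relative to $\pi$, has second moment $\exp(3m\sum_i\eta_{g_i}\|u_i\|^2)\le e^{3m}$. By Cauchy–Schwarz,

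$$\pi(\mathcal B)\ge\pi(u+\mathcal C)\ge\pi(\mathcal C)^2e^{-3m}\ge e^{-4m}/16 .$$

Markov's inequality proves the claim.

There are at most $(|\mathcal G|+1)^{m/L_0}\le e^m$ lists. So no list is bad, outside an event of probability $16e^{5m-N}=16e^{-N/6}$. Summing (8) over an orthonormal basis of the output space extends it to Hilbert–Schmidt operators $u_i$.

**Step 2: sampling.** Put

$$a_d=\sum_{g:d_g=d}\|B_g\|_g,\qquad W=\sum_d\sqrt d\,a_d,\qquad r_d=\Big\lceil\frac{ma_d}{2W\sqrt d}\Big\rceil,$$

omitting sizes with $a_d=0$. For each size $d$, draw $r_d$ independent labels of that size, with probabilities $\|B_g\|_g/a_d$. To a draw $g_i=g$ attach the operator $u_i=(a_d/r_d)B_g/\|B_g\|_g$.

The sizes are dyadic, so the resulting list has total size at most $m/2+2\max_gd_g\le m$. Thus (8) applies. Over the draws,

$$\mathbb E\,\iota u=B,\qquad \sum_i\|u_i\|_{g_i}^2=\sum_da_d^2/r_d\le2W^2/m .$$

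Jensen's inequality, (8) and the independence of the draws give

$$\|B\|_\Gamma^2\le\mathbb E\|\iota u\|_\Gamma^2\le4\|B\|_n^2+4\,\mathbb E\sum_i\|u_i\|_{g_i}^2\le4\|B\|_n^2+48W^2/N.\qquad\blacksquare$$

**Lemma 5.** Under (A3), condition (6) holds with $\Gamma=D/(2K)$ and $N=n/(16h)$. In the setting of Theorem 3, it holds with $\Gamma=\kappa I/2$ and $N=n/16$.

*Proof.* Scale $v$ so that $\|v\|_\Gamma^2=1/2$, and put $Z_t=\langle v,X_t\rangle$. We claim that

$$\mathbb E\exp\Big(-\frac1{2h}\sum_tZ_t^2\Big)\le2^{-n/(2h)} .$$

Under (A3a), and in Theorem 3 with $h=1$, the law of $Z_t$ given $\mathcal F_{t-h}$ is Gaussian with variance at least $1$. So $\mathbb E(e^{-Z_t^2/2}\mid\mathcal F_{t-h})\le2^{-1/2}$. Iterate this within each residue class modulo $h$, and apply Hölder's inequality across the classes.

Under (A3b), $\operatorname{Var}Z_t\ge1$, and the correlation matrix of $(Z_t)$ has eigenvalues $y_i\le h$ with sum $n$. The expectation is at most $\prod_i(1+y_i/h)^{-1/2}$. The claim follows because $1+y\ge2^y$ on $[0,1]$.

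Markov's inequality now gives $\mathbb P(\sum_tZ_t^2<n/2)\le e^{n/(4h)}2^{-n/(2h)}\le e^{-n/(16h)}$. ∎

The next lemma is a Hilbert-valued form of the self-normalised bound of [21].

**Lemma 6.** Let $X_t$ and $e_t$ be adapted. Suppose $e_{t+1}\sim N(0,\Xi)$ is independent of $\mathcal F_t$, with $\|\Xi\|\le1$. Fix a label $g$ and $y>0$. With probability at least $1-e^{-y}$, all Hilbert–Schmidt $B$ satisfy

$$\Big|\frac1n\sum_t\langle e_{t+1},BX_{t,k(g)}\rangle\Big|\le\Big(\frac{\gamma_g\operatorname{tr}\Xi+2y}n\Big)^{1/2}\|B\|_g .$$

*Proof.* Let $\xi_i\in[0,1]$ be the eigenvalues of $\Xi$. Write the coordinates of $e_t$ as $\sqrt{\xi_i}\,z_{ti}$, with independent standard normal $z_{ti}$. With $k=k(g)$, put

$$M_i=\sum_tz_{t+1,i}X_{tk},\qquad Y_i=n^{-1}\|(\hat\Sigma_k+\eta_gI)^{-1/2}M_i\|^2 .$$

For a finite set $J$ and fixed $v_i\in H$, the variable $\exp\sum_{i\in J}(\langle v_i,M_i\rangle-\frac n2\|v_i\|_n^2)$ has mean one. Integrate over independent $v_i\sim N(0,(n\eta_g)^{-1}I)$ on a finite-dimensional subspace, and let the subspace increase. Fatou's lemma gives $\mathbb E\exp\frac12\sum_{i\in J}(Y_i-\gamma_g)\le1$.

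Now choose $J$ at random, including each $i$ with probability $\xi_i$. Jensen's inequality gives $\mathbb E\exp\frac12\sum_i\xi_i(Y_i-\gamma_g)\le1$. Hence $\sum_i\xi_iY_i\le\gamma_g\operatorname{tr}\Xi+2y$ with the stated probability. Cauchy–Schwarz finishes the proof. ∎

**Proof of Theorem 3.** Use one label per coordinate, with $\eta_g=\kappa/2$ and $d_g=L_0$. By Lemma 5 and Markov's inequality, $\kappa/2\le\hat\Sigma_k\le p^2$ for all $k$, outside probability $C/p$. Then $\gamma_g\le L_0$ and $\|\cdot\|_g\le\sqrt2\|\cdot\|_n$.

Put $\nu=5\sqrt{L_0/n}$, $\Omega(B)=\sum_k\hat\Sigma_k^{1/2}|B_k|$ and $\Delta=\hat A_j-A_j$. Let $\hat s=\sum_{k:A_{jk}\ne0}\hat\Sigma_k$. Outside probability $C/p$, inequality (7) holds and Lemma 6 with $y=L_0$ bounds the noise term by $\nu\Omega(\Delta)/2$. Comparing the objective at $\hat A_j$ and $A_j$ gives

$$\|\Delta\|_n^2+\nu\Omega(\Delta)\le4\nu\sqrt{\hat s}\,\|\Delta\|_2 .$$

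Substituting into (7) yields

$$\frac\kappa2\|\Delta\|_2^2\le16\nu\sqrt{\hat s}\,\|\Delta\|_2+\frac{CL_0\hat s}n\|\Delta\|_2^2 .$$

Since $\mathbb E\hat s\le s$, we have $\hat s\le s/\delta$ with probability at least $1-\delta$. The last term is then at most $\kappa\|\Delta\|_2^2/4$, so $\|\Delta\|_2\le64\nu\sqrt{\hat s}/\kappa$. ∎

## 4. Sample principal components without consistency

From now on, assume the hypotheses of Theorem 1. Fix $k$ and $q\in[1,n]$, and put $S=\Sigma_k+q^{-\alpha}I$. By (A1), $\operatorname{tr}(\Sigma_kS^{-1})\le Cq$. Write

$$\hat\Sigma_k-\Sigma_k=E_{UU}+E_{UV}+E_{UV}^*+E_{VV},$$

where $E_{UV}$ is $n^{-1}\sum_tU_{tk}\otimes V_{tk}$ minus its mean, and similarly for the other terms. The term $E_{VV}$ need not be small. We write $\|Z\|_{(r)}=(\mathbb E\|Z\|^r)^{1/r}$, using the operator norm for operators.

**Lemma 7.** For $r\ge1$,

$$\|S^{-1/2}E_{UU}S^{-1/2}\|_{(r)}\le C\Big(\sqrt{\frac{q+r}n}+\frac{q+r}n\Big),\qquad \|S^{-1/2}E_{UV}S^{-1/2}\|_{(r)}\le Cr\sqrt{\frac qn}.$$

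*Proof.* Drop the index $k$, and let $U'$ be an independent copy of $U$. Rotating $(U,U')$ by $45^\circ$ shows that $\sum_t(U_t\otimes U_t-U_t'\otimes U_t')$ has the law of $\sum_t(U_t\otimes U_t'+U_t'\otimes U_t)$.

Let $G_t,G_t'$ be i.i.d. $N(0,\Sigma_k)$. By (A4), $(\sqrt KG_t)_t$ has the law of $(U_t)_t$ plus an independent centred Gaussian sequence. By Jensen's inequality, the first norm is therefore at most

$$2K\Big\|\frac1n\sum_tS^{-1/2}G_t\otimes S^{-1/2}G_t'\Big\|_{(r)} .$$

This operator is an off-diagonal block of the sample covariance error of i.i.d. Gaussian vectors in $H^2$. Their covariance has norm at most $1$ and trace at most $Cq$. By Koltchinskii and Lounici [22], that error is at most $C\{\sqrt{(q+y)/n}+(q+y)/n\}$ with probability at least $1-e^{-y}$, for $y\ge1$. This proves the first bound.

Centred jointly Gaussian vectors $\xi,\xi'\in\mathbb R^n$ satisfy $\operatorname{Var}\langle\xi,\xi'\rangle\le2\operatorname{tr}(\operatorname{Cov}\xi\,\operatorname{Cov}\xi')$. By (A4), the $(i,i')$ entry of $E_{UV}$ thus has variance at most $C\lambda_{ki}\,i'^{-2\beta-1}/n$. Summing gives $\mathbb E\|S^{-1/2}E_{UV}S^{-1/2}\|_2^2\le Cq/n$. Each entry is a Gaussian quadratic form, so its $r$-th moment norm is at most $r$ times its second. Minkowski's inequality gives the second bound. ∎

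### The event $\mathcal E$

Put

$$F_k=1+\frac1n\sum_t\sum_ii^{\alpha+2}\langle V_{tk},\phi_{ki}\rangle^2 .$$

Since $2\beta>\alpha+2$, Minkowski's inequality gives $\|F_k\|_{(r)}\le Cr$. We define $\mathcal E$ by three requirements. By union bounds, each fails with probability at most $C/(pn)$.

**(i) Upper bounds.** Markov's inequality with $r=4L$ lets us require

$$F_k\le CL,\qquad \|S^{-1/2}E_{UU}S^{-1/2}\|\le C\sqrt{(q+L)/n},$$

for all $k$, for every $q=q_l$, and for $q=n$. The case $q=n$ gives $n^{-1}\sum_tU_{tk}\otimes U_{tk}\preceq C(\Sigma_k+n^{-\alpha}I)$. Cauchy–Schwarz gives $n^{-1}\sum_tV_{tk}\otimes V_{tk}\preceq F_k\sum_ii^{-\alpha-2}\phi_{ki}\otimes\phi_{ki}$. As $\hat\Sigma_k$ has rank at most $n$, we obtain

$$\hat\Sigma_k\preceq CF_k\Sigma_k+Cn^{-\alpha}I,\qquad \hat\lambda_{ki}\le Ci^{-\alpha}(1+F_k/i^2). \tag{9}$$

In particular, $\hat\lambda_{ki}\le Ci^{-\alpha}$ for $i\ge\sqrt L$.

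**(ii) Lower bounds.** Take labels $g=(k,d)$, with $d$ a power of two in $[\sqrt L,\bar d]$, and put $\eta_g=d^{-\alpha}/(24K^2)$. By (9),

$$\gamma_g\le\sum_i\log\{1+C(d/i)^\alpha+C(d/i)^{\alpha+2}\}\le C_1d$$

for some $C_1\ge1$. We require the conclusion of Theorem 4, with $\Gamma$ and $N$ from Lemma 5, $L_0=C_1L$ and $d_g=C_1\max(d,L)$. The condition $d_g\le N/24$ holds if $\mu_0$ is large.

Applied to the single label $(k,\bar d)$, inequality (7) gives

$$\Sigma_k\preceq12K\Big(\hat\Sigma_k+\frac{\bar d^{-\alpha}}{24K^2}I\Big),\qquad\text{hence}\qquad \hat\lambda_{ki}\ge\frac{i^{-\alpha}}{24K^2}\quad(i\le\bar d). \tag{10}$$

So $\|B\|_{(k,d)}\le\sqrt2\|B\|_n$ whenever $B=BP_{kd}$.

Call a row $\Delta$ *admissible* if $\Delta_k=\Delta_kP_{k\bar d}$ for all $k$. For $d\ge L_l$ we have $\max(d,L)\le dL/L_l$. So (7) gives, for admissible $\Delta$,

$$\|\Delta\|_D\le C\|\Delta\|_n+C\sqrt{hL/L_l}\;\Omega_l(\Delta). \tag{11}$$

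Also $\|\Delta_k\|_2^2\le C\bar d^\alpha\|\Delta_k\|_n^2$ by (10). Since $\bar d/n$ is small, (9) then implies

$$\|\Delta_k\|_n^2\le CF_k\|\Delta_k\|_{\Sigma_k}^2 . \tag{12}$$

**(iii) Noise.** For all $j,l,g$, we require the conclusion of Lemma 6 with $y=4L$ and $e_t=(\Sigma_j+l^{-\alpha}I)^{-1/2}\varepsilon_{tj}$. Here $\|\Xi\|\le1$ and $\operatorname{tr}\Xi\le Cl$.

For $d\ge L_l$ we have $\gamma_g\operatorname{tr}\Xi+2y\le Cld$. By (10), $\|(\Sigma_j+l^{-\alpha}I)^{1/2}R_l\|^2\le C\hat\lambda_{jl}$. Thus, if $\mu_0$ is large, every admissible $\Delta=R_l\Delta$ satisfies

$$\Big|\frac1n\sum_t\langle\varepsilon_{t+1,j},\Delta X_t\rangle\Big|\le\frac{\mu_0}2\,\sigma_l\,\Omega_l(\Delta). \tag{13}$$

**Random constants.** Call $Z\ge0$ *tame* if $\|Z\|_{(r)}\le Cr^C$ for all $r\ge1$ and, in the case $V=0$, also $Z\le C$ on $\mathcal E$. The $F_k$ are tame. Products, fixed powers and deterministic weighted averages of tame variables are tame.

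We write $Y\lesssim_*y$ if $Y\le Zy$ on $\mathcal E$ for some tame $Z$. Bounds of this kind with deterministic right sides can be summed.

### Approximation by sample components

The next lemma replaces eigenvector perturbation theory. Sample components approximate smooth curves as well as population components do, even when $\hat\Sigma_k$ is far from $\Sigma_k$. The reason is that the part of the error that does not vanish, $E_{VV}$, is a smoothing operator.

**Lemma 8.** Let $q$ be one of the $q_l$. Then $\|Q_{kq}a\|\lesssim_*q^{-\beta}$, uniformly over all $a$ with $|\langle a,\phi_{ki}\rangle|\le Ki^{-\beta-1/2}$ for all $i$.

*Proof.* Put $\lambda=q^{-\alpha}$ and $Q=Q_{kq}$. Let $\omega$ be the operator that is diagonal in $(\phi_{ki})$, with entries

$$\omega_i=\min(i,q)^{\alpha/2}+\min(i,q)^{\beta+1}/q .$$

Then $\sum_i\omega_i^2i^{-2\beta-1}\le C$, so $\|\omega a\|\le C$. It therefore suffices to bound the finite number $\theta=\|\omega^{-1}Q\|$.

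Put

$$W=\omega^{-1}S^{-1/2},\qquad G=\omega E_{VV}\,\omega,\qquad E=S^{-1/2}(E_{UU}+E_{UV}+E_{UV}^*)S^{-1/2}.$$

These satisfy three bounds:

- $\|W\|\le C$, by (A1).
- $\|G\|$ is tame, because it is at most $n^{-1}\sum_t\|\omega V_{tk}\|^2$ plus the mean of that variable, which is bounded by (A4).
- $\|E\|\lesssim_*\sqrt{(q+L)/n}\le Cq^{1/2-\beta}$, by Lemma 7, requirement (i) and $q\le l_*$.

By (10), for some constant $c_1>0$,

$$I+WGW+E=S^{-1/2}(\hat\Sigma_k+\lambda I)S^{-1/2}\succeq c_1I. \tag{14}$$

Take a unit vector $v$ in the range of $Q$. Put $y=(\hat\Sigma_k+\lambda I)v$ and $z=S^{1/2}v$. Then $y$ also lies in the range of $Q$. By (9) and (14), $\|y\|\le CF_k\lambda$ and $\|z\|^2\le CF_k\lambda$. Moreover,

$$(I+WGW)z=S^{-1/2}y-Ez .$$

Suppose $\|E\|\le c_1/2$. Then $M=(I+WGW)^{-1}$ has norm at most $2/c_1$, and $WM=(I-WMWG)W$. Hence

$$\|\omega^{-1}v\|=\|Wz\|\le C(1+\|G\|)\big(\|\omega^{-1}S^{-1}y\|+\|E\|\,\|z\|\big). \tag{15}$$

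If $\|E\|>c_1/2$, inequality (15) still holds, because $\|Wz\|\le C\|z\|$.

Let $\tau\ge1$, and split the coordinates at $i=q/\tau$. For $i\le q/\tau$, the entries of $S^{-1}$ are at most $C\tau^{-\alpha}/\lambda$. For $i>q/\tau$, they are at most $1/\lambda$, and $\omega_i^{-1}\le\tau^{\beta+1}q^{-\beta}$. Therefore

$$\|\omega^{-1}S^{-1}y\|\le\lambda^{-1}\big(C\tau^{-\alpha}\theta+\tau^{\beta+1}q^{-\beta}\big)\|y\| .$$

Take the supremum over $v$ in (15). With the tame variable $Z=CF_k(1+\|G\|)\ge1$, we get

$$\theta\le Z\big(\tau^{-\alpha}\theta+\tau^{\beta+1}q^{-\beta}+\|E\|q^{-\alpha/2}\big).$$

Choosing $\tau=2Z$ absorbs the first term. Since $\alpha>1$, we obtain $\theta\lesssim_*q^{-\beta}$. ∎

**Lemma 9.** If $q$ is one of the $q_l$, then

$$\|A_{jk}Q_{kq}\|_2+\|Q_{jq}A_{jk}\|_2\lesssim_*q^{1/2-\beta}.$$

If $l\le l_*$, then $\|R_lA_{jk}Q_{kq_l}\|_2\lesssim_*l^{1/2}q_l^{-\beta}$.

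*Proof.* We have $\|A_{jk}Q_{kq}\|_2^2=\sum_i\|Q_{kq}A_{jk}^*\phi_{ji}\|^2$. Use Lemma 8 for $i\le q$, and $\|A_{jk}^*\phi_{ji}\|^2\le Ci^{-2\beta}$ for $i>q$. The bound on $Q_{jq}A_{jk}$ follows in the same way, since (A2) is symmetric.

For the last claim, put $q=q_l$, $S_0=\Sigma_j+n^{-\alpha}I$ and $\Theta=(I+l^{-\alpha}S_0^{-1})^{-1/2}$. By (10), a unit vector in the range of $R_l$ has the form $\hat\Sigma_j^{1/2}w$ with $\|w\|^2\le Cl^\alpha$. By (9), $\|S_0^{-1/2}\hat\Sigma_j^{1/2}\|^2\le CF_j$. Hence $\|\Theta^{-1}R_l\|^2\le CF_j$.

The $i$-th eigenvalue of $\Theta^2$ is at most $C\min\{1,(l/i)^\alpha\}+l/n$. Lemma 8 and the first claim now give

$$\|R_lA_{jk}Q_{kq}\|_2^2\le CF_j\|\Theta A_{jk}Q_{kq}\|_2^2\lesssim_*lq^{-2\beta}+(l/n)q^{1-2\beta}\le2lq^{-2\beta}.\qquad\blacksquare$$

## 5. Proof of Theorem 1

Fix $j$, let $J$ be the support of $A_j$, and put $\bar F=1+s^{-1}\sum_{k\in J}F_k$. This variable is tame. We work on $\mathcal E$ and assume, for a small constant $c$, that

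$$\bar F\,h\,s\,m_*\le cn. \tag{16}$$

**Step 1: the scales.** Put

$$\rho_l^2=\max(q_l,L_l)/n,\qquad u_l^2=s\,l^{1-\alpha}\rho_l^2,\qquad u_*^2=s\,l_*^{1-\alpha-2\beta}.$$

For every $l$ we have $(L/L_l)\,n\rho_l^2\le m_*$.

For $l\le l_*$, the inequality $q_l\ge l$ gives $n\rho_l^2\asymp\max(q_l,L/l)=nl^\alpha q_l^{-2\beta-\alpha}$. For $l>l_*$, we have $n\rho_l^2\le C\max(l_*,L/l_*)=Cnl_*^{-2\beta}$. Hence

$$u_l^2\asymp s\,l\,q_l^{-2\beta-\alpha}\quad(l\le l_*),\qquad \sum_{l>l_*}u_l^2\le Cu_*^2 . \tag{17}$$

Define the bias terms

$$b_l^2=q_l^{-\alpha}\sum_k\|R_lA_{jk}Q_{kq_l}\|_2^2,\qquad e_l^2=s\,(q_l/\bar d)^\alpha\,b_l^2 .$$

Lemma 9 and the orthogonality of the $R_l$ give

$$b_l\lesssim_*u_l\quad(l\le l_*),\qquad \sum_{l>l_*}b_l^2\lesssim_*u_*^2 . \tag{18}$$

We also have $e_l\lesssim_*u_l$ for every $l$. For $l\le l_*$, this holds because $e_l\le b_l$. For $l>l_*$, use $snl_*^{-2\beta}\le sm_*\le\bar d$ to get

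$$e_l^2\lesssim_*s^2\bar d^{-\alpha}l_*^{1-2\beta}\le s\,\bar d^{1-\alpha}l_*/n\le u_l^2 .$$

**Step 2: one output band.** Program (3) separates over $l$. Fix $l$ and put

$$B=R_lA_j,\qquad B_k^\circ=B_kP_{k\bar d},\qquad \Delta=R_l\hat A_j-B^\circ,\qquad \nu=\mu\sigma_l .$$

By (9) and (10),

$$\|B-B^\circ\|_n+\|B-B^\circ\|_D\le C\bar d^{-\alpha/2}\sum_k\|B_kQ_{k\bar d}\|_2\le Ce_l . \tag{19}$$

Let $d_*$ be the least power of two that is at least $n\rho_l^2$. Split $\Omega_l=\Omega'+\Omega''$, where $\Omega'$ contains the terms with $k\in J$ and $d\le d_*$. The triangle inequality gives

$$\Omega_l(B^\circ)-\Omega_l(B^\circ+\Delta)\le2\Omega'(\Delta)+2\Omega''(B^\circ)-\Omega_l(\Delta).$$

Compare the objective at $R_l\hat A_j$ and $B^\circ$, and use (13) and (19). This gives

$$\|\Delta\|_n^2+\nu\Omega_l(\Delta)\le C\{e_l^2+\nu\Omega'(\Delta)+\nu\Omega''(B^\circ)\}. \tag{20}$$

For $d>d_*$, inequality (9) gives $\|B_k\Pi_{kld}\|_n\le Cd^{-\alpha/2}\|B_kQ_{kq_l}\|_2$. Since $\alpha>1$, the sum over dyadic $d$ is geometric, and

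$$\Omega''(B^\circ)\le C\sqrt s\,\rho_lb_l .$$

The input bands of one coordinate are orthogonal in $\|\cdot\|_n$. So Cauchy–Schwarz, (12) and (11) give

$$\Omega'(\Delta)\le2\rho_l\sum_{k\in J}\|\Delta_k\|_n\le C\rho_l\sqrt{s\bar F}\,\|\Delta\|_D\le C\rho_l\sqrt{s\bar F}\,\|\Delta\|_n+C\sqrt{\bar Fhsm_*/n}\;\Omega_l(\Delta).$$

By (16), the last term can be absorbed into the left side of (20). Put $w_l=\nu\sqrt s\,\rho_l$ and $T_l=w_l+b_l+e_l^2/w_l$. We obtain

$$\|\Delta\|_n^2+\nu\Omega_l(\Delta)\le C\bar Fw_lT_l .$$

Using (11) and (16) once more,

$$\|\Delta\|_n+\|\Delta\|_D\le C\sqrt{\bar F}\,T_l,\qquad \Omega_l(\Delta)\le C\bar F\sqrt s\,\rho_lT_l . \tag{21}$$

By (9) and (10), $cu_l\le w_l\le C\sqrt{F_j}\,u_l$. Hence $T_l-b_l\lesssim_*u_l$. Also $e_l\le T_l$.

**Step 3: prediction.** Both squared norms in (4) are sums over the output bands. By (17)–(19) and (21), the left side of (4) is

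$$\lesssim_*u_*^2+\sum_{l\le l_*}u_l^2\le u_*^2+\frac{Cs}n\sum_{l\le l_*}\Big\{l^{1-\alpha}(nl^\alpha)^{\frac1{2\beta+\alpha+1}}+l^{-\alpha}L\Big\}.$$

The second summands total at most $CL$. The first summands form a geometric sequence in dyadic $l\le n^{1/(2\beta+1)}$. Off the stated boundary, their sum is at most a constant times their values at $l=1$ and $l=n^{1/(2\beta+1)}$. These two values give the first two terms of $\psi_{\rm pred}$. On the boundary we lose a factor $\log n$.

Finally, $u_*^2\le s\{n^{-(2\beta+\alpha-1)/(2\beta+1)}+L/n\}$. We have $L\le C(\log p+\log n)$, and the contribution of $\log n$ is dominated by the first term of the rate. So the left side of (4) is $\lesssim_*s\psi_{\rm pred}$.

**Step 4: estimation.** Let $l\le l_*$ and $q=q_l$. By (10),

$$\|\Delta_k\Pi_{kld}P_{kq}\|_2\le C\min(d,q)^{\alpha/2}\|\Delta_k\Pi_{kld}\|_n .$$

For every $d\ge L_l$ we have $\min(d,q)^{\alpha/2}\le q^{\alpha/2}\sqrt{d/n}\,/\rho_l$. Indeed, if $d\ge q$ then $d\ge n\rho_l^2$. If $d<q$ then $n\rho_l^2=q$, and we use $\alpha>1$. So (21), (18) and (17) give

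$$\sum_k\|\Delta_kP_{kq}\|_2\le Cq^{\alpha/2}\,\Omega_l(\Delta)/\rho_l\lesssim_*s\,l^{1/2}q_l^{-\beta}.$$

By Lemma 9, the truncation bias $\sum_k\|R_lA_{jk}Q_{kq_l}\|_2$ obeys the same bound. The omitted output bands contribute at most $\sum_k\|Q_{jl_*}A_{jk}\|_2\lesssim_*s\,l_*^{1/2-\beta}$. Inserting the definition of $q_l$,

$$|\tilde A_j-A_j|_1\lesssim_*s\,l_*^{1/2-\beta}+s\sum_{l\le l_*}l^{1/2}\Big\{(nl^\alpha)^{-\frac\beta{2\beta+\alpha+1}}+(nl^{\alpha+1}/L)^{-\frac\beta{2\beta+\alpha}}\Big\}.$$

As in Step 3, the first geometric sum gives the first two terms of $\psi_{\rm est}$. The second is decreasing and gives the third term. Also $l_*^{1/2-\beta}\le n^{-(2\beta-1)/(4\beta+2)}+\sqrt{L/n}$. The contribution of $\log n$ to $L$ is again dominated by the first term. Thus the left side of (5) is $\lesssim_*s\psi_{\rm est}$.

**Step 5: probabilities.** Let $Z$ be the sum of $\bar F$ and the two final tame factors. Markov's inequality with $r=x$ gives $Z\le Cx^C$ outside probability $e^{-x}$. This yields (16), (4) and (5). If $V=0$, then $Z\le C$ on $\mathcal E$ for every $j$. ∎

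## 6. Proof of Theorem 2

**The models.** Fix an orthonormal basis $(\phi_i)$, and put $\Lambda=\sum_ii^{-\alpha}\phi_i\otimes\phi_i$. Let $T=(T_2,\dots,T_p)$ have finitely many nonzero entries in this basis, with operator norm $\|T\|^2\le1/2$.

Set $A_{1k}=\Lambda^{1/2}T_k\Lambda^{-1/2}$ for $k\ge2$, and let all other entries of $A$ be zero. Take innovations independent across coordinates, with covariance $\Lambda$ for $k\ge2$ and $\Lambda^{1/2}(I-TT^*)\Lambda^{1/2}$ for $k=1$.

Then $\Sigma=D=\operatorname{diag}(\Lambda,\dots,\Lambda)$, and each coordinate is an i.i.d. sequence. So (A1) holds, (A3a) holds with $h=1$, and (A4) holds with $V=0$.

The law of $X_0$ does not depend on $T$. The chain rule therefore gives

$$\operatorname{KL}(\mathbb P_T\,\|\,\mathbb P_0)=-\frac n2\log\det(I-TT^*)\le n\|T\|_2^2 .$$

**Three families.** For $s$ indices $k$, let $T_k$ have entries $\pm\delta$ in rows $l,\dots,2l-1$ and columns $m,\dots,2m-1$, where $l\le m$. All other entries are zero. Condition (A2) holds if $\delta^2\le c\,l^\alpha m^{-2\beta-\alpha-1}$. For a small constant $c_0$, each choice below satisfies this.

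| Family | $l$ | $m$ | $\delta^2$ | What varies |
|---|---|---|---|---|
| 1 | $1$ | $\lfloor n^{1/(2\beta+\alpha+1)}\rfloor$ | $c_0/n$ | signs |
| 2 | $m$ | $\lfloor n^{1/(2\beta+1)}\rfloor$ | $c_0/n$ | signs |
| 3 | $1$ | $\lfloor(n/\log p)^{1/(2\beta+\alpha)}\rfloor$ | $c_0\log p/(nm)$ | support |

In families 1 and 2, fix the support. At least half of all $l\times sm$ sign matrices have operator norm at most $C\sqrt{sm}$. For these, $\|T\|^2\le Cc_0sm/n\le1/2$. By Hoeffding's inequality, a Hamming ball of radius $slm/4$ contains at most a fraction $e^{-slm/8}$ of all sign matrices. Greedy selection thus gives at least $\frac12e^{slm/8}$ valid matrices at pairwise distance at least $slm/4$.

In family 3 we may assume that $p$ exceeds a large constant, since otherwise the third term of each rate is dominated by the first. Take all signs positive. Then $\|T\|^2=c_0s\log p/n\le1/2$.

Choose $s$ disjoint groups in $\{2,\dots,p\}$, each of size at least $\sqrt p$, and form a support by picking one index from each group. The fraction of supports that agree with a given one in at least $s/2$ groups is at most $2^sp^{-s/4}\le p^{-s/8}$. So there are at least $p^{s/8}$ supports that differ pairwise in at least $s/2$ groups.

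**Conclusion.** In each family, the divergence bound $nslm\delta^2$ is at most $Cc_0$ times the logarithm of the family size. For small $c_0$, Fano's inequality shows that every test among the members errs with probability at least $1/2$ at some member.

Two members differ by at least $\delta$ in at least $slm/4$ entries, and each block has at most $lm$ such entries. Hence

$$\|A_1-A_1'\|_D^2\ge c\,s\,lm\,\delta^2l^{-\alpha},\qquad |A_1-A_1'|_1\ge c\,s\sqrt{lm}\,\delta\,(m/l)^{\alpha/2}.$$

Substituting the three rows of the table gives the three terms of $s\psi_{\rm pred}$ and of $s\psi_{\rm est}$, in order. An estimator within half the separation would identify the member. For each loss, choose the family whose term is largest. ∎
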